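\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Peano selection problem with arbitrary L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the small noise limit of
$\di X^\e=a(X^\e)\,\di t+\e b(X^\e)\,\di Z$, $X^\e(0)=0$, where the origin is a
repelling Peano point of the drift, for instance $a(x)\sim\pm A_\pm|x|^\beta$
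with $\beta\in(0,1)$, and $b$ is only continuous. The selection of the extremal
solutions of $\di x=a(x)\,\di t$ is known to be robust when the small jumps of
$Z$ are asymptotically $\alpha$-stable with $\alpha\in(1,2)$. We solve the
problem for every L\'evy process $Z$. If $Z$ is the sum of its jumps and
$\int_0^1\nu(|z|>x)\,\di x/a(x)<\infty$, then every mixture of the two extremal
solutions is a limit of weak solutions. In all other cases, all solutions
driven by the same noise follow the same extremal solution with probability
tending to one, and the selection probabilities are read off from the stationary
law of a time reversed additive equation. We identify their limits for all
stable indices $\alpha\in(1-\beta,2]$, and obtain an explicit formula in the
critical case $\alpha=1-\beta$. An example shows that robustness fails for
general monotone drifts.
\end{abstract}

\tableofcontents

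\section{Introduction, assumptions, and the main results}

Let $a$ be continuous, let $xa(x)>0$ for $x\neq0$, and let $1/a$ be integrable
near zero. Then the ordinary differential equation (ODE) $\di x=a(x)\,\di t$,
$x(0)=0$, has a maximal solution $x^+$ and a minimal solution $x^-$, both of
which leave the origin at once. Its other solutions are $x^\pm((t-t_0)_+)$,
$t_0\in(0,\infty]$. The \emph{selection problem} asks which of them appear, and
with which probabilities, in the limit $\e\to0$ of the stochastic differential
equation (SDE)
\begin{equation}\label{e:X}
X^\e(t)=\int_0^ta(X^\e(s))\,\di s+\e\int_0^tb(X^\e(s-))\,\di Z(s),\quad t\geq0.
\end{equation}

For a Brownian motion $Z$ the answer is due to Bafico and Baldi \cite{BB}; see
\cite{DF,Tr} for other proofs. Flandoli and H\"ogele \cite{FH} considered
additive symmetric stable noise and a power drift with different exponents on
the two half-lines. Pilipenko and Proske \cite{PP18} treated additive
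self-similar noise and the \emph{model} drift
\[
\bar a(x)=A_+x^\beta\bI(x>0)-A_-|x|^\beta\bI(x<0).
\]
Multidimensional equations with stable noise, $\alpha\in(1,2]$, were studied in
\cite{PP21}, fractional noise in \cite{MG}, and fluctuations around the selected
trajectory in \cite{MPS}. In the opposite direction, Tanaka, Tsuchiya and
Watanabe \cite{TTW} showed that a symmetric $\alpha$-stable noise does not even
restore uniqueness if $\alpha+\beta<1$.

The work closest to ours is that of Pavlyukevich and Pilipenko \cite{PaP}. They
considered drifts with
\begin{equation}\label{e:RV}
a(\pm x)\sim\pm A_\pm x^\beta l(1/x),\quad x\downarrow0,\qquad
\beta\in(0,1),\ A_\pm>0,
\end{equation}
where $l$ is slowly varying, and L\'evy processes without a Gaussian part whose
jump measure has balanced tails, regularly varying at zero with index $-\alpha$,
$\alpha\in(1,2)$. Their Theorem~1.5 says that
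$\Law X^\e\Rightarrow\bar p_-\delta_{x^-}+\bar p_+\delta_{x^+}$ for any choice of
weak solutions, with the weights $\bar p_\pm$ of the model equation.

The proof in \cite{PaP} rescales \eqref{e:X} to a self-similar equation. A
general L\'evy process has no scaling limit, and the selection need not take
place at a single scale. In this paper we remove all assumptions on the noise,
enlarge the class of drifts, and give a necessary and sufficient condition for
the selection to be robust. Our assumptions are the following.

\smallskip\noindent
\textbf{A}$_a$: The function $a$ is continuous, has at most linear growth, and
$xa(x)>0$ for $x\neq0$. Moreover $a(x)\sim a_0(x)$ as $x\to0$, where $a_0$ is
continuous, $xa_0(x)>0$ for $x\ne0$, and for some $0<\beta_1\leq\beta_2<1$,
$c_0\geq1$ and all $x\neq0$, $\lambda\geq1$
\begin{align}
|a_0(\lambda x)|&\geq\lambda^{\beta_1}|a_0(x)|,\label{e:low}\\
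|a_0(\pm\lambda x)|&\leq c_0\lambda^{\beta_2}|a_0(x)|.\label{e:up}
\end{align}

\noindent
\textbf{A}$_b$: The function $b$ is bounded and continuous, and $b(0)=1$.

\smallskip
Any other non-zero value of $b(0)$ can be absorbed into $Z$. By Karamata's
representation of $l$ \cite[Theorem 1.3.1]{BGT}, a suitable $a_0$ exists whenever
\eqref{e:RV} holds.

Weak solutions of \eqref{e:X} exist but need not be unique. They are the
solutions of a martingale problem for an operator mapping $C_c^2$ into $C_b$.
Hence mixtures of their laws are laws of weak solutions, and for fixed $\e$ any
sequence of solutions with starting points $x_n\to0$ has a subsequence converging
in law to a solution started at zero; see \cite[Section 4.5]{EK} and \cite{Ku}.

Let $Z$ be any real L\'evy process with jump measure $\nu$. Put
$\bar\nu_+(x)=\nu((x,\infty))$, $\bar\nu_-(x)=\nu((-\infty,-x))$ and
$\bar\nu=\bar\nu_++\bar\nu_-$. We call $Z$ \emph{negligible} if it is the sum of
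its jumps (that is, it has finite variation and zero drift) and
\begin{equation}\label{e:test}
\int_0^1\frac{\bar\nu(x)}{a(x)}\,\di x<\infty .
\end{equation}
Otherwise we call $Z$ \emph{effective}. Let $Z^1$ be $Z$ with the jumps of
modulus greater than $1$ removed. The equation
$\di V=-a_0(V)\,\di t-\e\,\di Z^1$ has a unique stationary law $\pi_\e$
(Lemma~\ref{l:stat}), and we set
\[
p_+(\e)=\pi_\e((-\infty,0)),\qquad p_-(\e)=\pi_\e((0,\infty)).
\]

\begin{thm}\label{t:main}
Assume \emph{\textbf{A}}$_a$ and \emph{\textbf{A}}$_b$, and let $Z$ be an
arbitrary L\'evy process.

\noindent
1. Let $Z$ be effective. Then $p_-(\e)+p_+(\e)=1$, and there are random signs
$\sigma_\e$ with $\P(\sigma_\e=\pm)=p_\pm(\e)$, constructed only from $a_0$, $Z$
and an independent random variable, such that any weak solutions $X^\e$ of
\eqref{e:X} satisfy, for every $T>0$,
\begin{equation}\label{e:path}
\sup_{t\leq T}|X^\e(t)-x^{\sigma_\e}(t)|\to0\quad\text{in probability},\quad\e\to0.
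\end{equation}
In particular, the Prokhorov distance on $D([0,\infty),\bR)$ between
$\Law X^\e$ and $p_-(\e)\delta_{x^-}+p_+(\e)\delta_{x^+}$ tends to zero.

\noindent
2. Let $Z$ be negligible. Then for every $p\in[0,1]$ there are weak solutions
with $\Law X^\e\Rightarrow(1-p)\delta_{x^-}+p\delta_{x^+}$. These mixtures are the
only possible limit points if and only if $\nu(\bR)=\infty$.
\end{thm}

For regularly varying data the weights can be evaluated.

\begin{thm}\label{t:p}
Assume \emph{\textbf{A}}$_a$, \emph{\textbf{A}}$_b$ and \eqref{e:RV}, and let
$X^\e$ be any weak solutions of \eqref{e:X}.

\noindent
1. Let $Z(t)/c(t)\Rightarrow S(1)$ as $t\to0$, where $S\not\equiv0$ is a strictly
$\alpha$-stable process, $\alpha\in(1-\beta,2]$, and $c$ is regularly varying at
zero with index $1/\alpha$. Then
$\Law X^\e\Rightarrow\bar p_-\delta_{x^-}+\bar p_+\delta_{x^+}$, where
$\bar p_+=1-\bar p_-=\bar\pi((-\infty,0))$ and $\bar\pi$ is the unique stationary
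law of $\di V=-\bar a(V)\,\di t-\di S$.

\noindent
2. Let $Z$ be the sum of its jumps, let $\bar\nu$ be regularly varying at zero
with the critical index $-(1-\beta)$, and let the integral \eqref{e:test}
diverge. Put $k_\pm(x)=\bar\nu_\pm(x/\e)/|a(\mp x)|$. Then
\begin{equation}\label{e:crit}
p_\pm(\e)=\int_0^1k_\pm(x)\exp\Big(-\int_x^1(k_+(y)+k_-(y))\,\di y\Big)\di x+o(1).
\end{equation}
If moreover $\bar\nu_\pm(x)/\bar\nu(x)\to C_\pm/(C_++C_-)$ as $x\to0$, then
\[
\Law X^\e\Rightarrow
\frac{A_-C_-\,\delta_{x^-}+A_+C_+\,\delta_{x^+}}{A_-C_-+A_+C_+}.
\]
\end{thm}

\begin{rem}
Part 1 of Theorem \ref{t:p} applies to $a=\bar a$, $b\equiv1$, $Z=S$. So
$\bar p_\pm$ are the selection probabilities of the model equation, and
$\alpha\in(1,2)$ gives the theorem of \cite{PaP}. A sum of jumps with $\bar\nu$
regularly varying of index $-\alpha$, $\alpha<1-\beta$, is negligible. For
$\alpha=1-\beta$ the slowly varying factors decide through \eqref{e:test}.
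\end{rem}

\begin{rem}
The pathwise statement \eqref{e:path} goes beyond \cite{PaP} also for stable
noise. Two solutions driven by the same effective $Z$ take the same direction
with probability tending to one, even if they have different coefficients $b$
and only asymptotically equivalent drifts.
\end{rem}

\begin{rem}
The weights in Theorem \ref{t:main} must be allowed to depend on $\e$. Take
$a(x)=|x|^\beta\sgn x$ and $\bar\nu(x)=x^{-\alpha}$, $\alpha=1-\beta$, and give
the jumps with $n!\leq\ln(1/|z|)<(n+1)!$ the sign $(-1)^n$. By \eqref{e:crit},
$p_+(\e)$ is asymptotically the mean of $(\bar\nu_+/\bar\nu)(x/\e)$, where
$\ln(1/x)$ is exponential with mean $\e^{-\alpha}$. Along
$\e^{-\alpha}=n!\sqrt n$ it tends to $1$ for even $n$ and to $0$ for odd $n$.
\end{rem}

\begin{rem}
Some regularity of the drift is necessary. In Section \ref{s:ex} we show that
Theorem \ref{t:main} is false without \eqref{e:up}, even for odd increasing $a$.
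Condition \eqref{e:up} also excludes drifts of different orders on the two
half-lines, as in \cite{FH}, and we do not treat them.
\end{rem}

The idea of the proof is as follows. Solving the additive equation backwards in
time gives a solution $\xi$ with $\Law\xi(t)=\pi_\e$ for all $t$, which separates
the trajectories going up from those going down. This is the classical duality
between ruin and storage processes \cite{Si,AS}; for subordinators, the atom at
zero of such stationary laws was studied in \cite{BRT}. The duality does not
apply to \eqref{e:X} itself, whose solutions need not be ordered. We regard
$X^\e$ as a perturbed solution of the additive equation and show that it does
not cross $\xi$. Measured in units of $x^+(t)$, a small gap between $X^\e$ and
$\xi$ can shrink only while $|\xi(t)|$ is of the order of $x^+(t)$. Since the law
of $\xi(t)$ does not depend on $t$, this happens for a bounded expected amount of
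logarithmic time, whatever the noise is.

Section \ref{s:prel} contains the construction of $\xi$, and Section
\ref{s:noise} a growth estimate for stochastic integrals. In Section \ref{s:atom}
we bound the initial gap $|\xi(0)|$ from below. Theorem \ref{t:main} is proved in
Section \ref{s:main} and Theorem \ref{t:p} in Section \ref{s:p}. The
counterexample is given in Section \ref{s:ex}.

\section{Preliminary considerations and time reversal}\label{s:prel}

For $x>0$ put
\[
g(x)=a_0(x),\qquad G(x)=\int_0^x\frac{\di y}{g(y)},\qquad\phi=G^{-1},\qquad
\psi_\rho(t)=\phi(t)\vee\rho\quad(\rho\geq0).
\]
By \eqref{e:low}, $a_0$ is strictly increasing and unbounded. Hence $G$ is concave
and subadditive, $\phi$ is convex, and $\phi'=g(\phi)$. With $H=c_0/(1-\beta_2)$,
condition \eqref{e:up} gives
\begin{equation}\label{e:G}
x\leq G(x)g(x)\leq Hx,\qquad\text{and hence}\qquad
\lambda^{1/H}\leq\frac{G(\lambda x)}{G(x)}\leq\lambda,\quad\lambda\geq1 .
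\end{equation}
By Fubini's theorem, \eqref{e:test} is equivalent to
$\int_{|z|\leq1}G(|z|)\,\nu(\di z)<\infty$.

Let $r>0$ and $u\leq1$. By \eqref{e:low} and \eqref{e:up}, for almost all
$|x|\leq ur$ we have
$a_0'(x)\geq\beta_1a_0(x)/x\geq\beta_1c_0^{-1}u^{\beta_2-1}g(r)/r$.
We can therefore fix $\kappa\in(0,1/3)$ such that for all $t>0$
\begin{equation}\label{e:kappa}
a_0(y)-a_0(x)\geq4(y-x)\frac{\phi'(t)}{\phi(t)},\qquad
-3\kappa\phi(t)\leq x\leq y\leq3\kappa\phi(t).
\end{equation}

The first lemma is standard, cf.\ \cite[Lemma 2.3]{PaP}.

\begin{lem}\label{l:tight}
If $\e_n\to0$, then $\{X^{\e_n}\}$ is tight, and every limit point is concentrated
on solutions of $\di x=a(x)\,\di t$, $x(0)=0$.
\end{lem}
\begin{proof}
As $b$ is bounded, the last term in \eqref{e:X} tends to zero locally uniformly in
probability. By Gronwall's lemma the suprema of $|X^{\e_n}|$ over compact intervals
are bounded in probability. So the drift terms are tight in $C([0,\infty),\bR)$,
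and the continuity of $a$ allows us to pass to the limit.
\end{proof}

\begin{lem}\label{l:bar}
Let $\rho\geq0$ and let $y(t)=y_0+\int_0^tf(y(s))\,\di s+N(t)$ on $[0,T]$, where
$N$ is c\`adl\`ag and $f$ is continuous. Assume that $|y_0|>2\kappa\rho$,
$|N|\leq\kappa\psi_\rho$, and $f(x)/a_0(x)\geq1/2$ for
$0<|x|\leq4\kappa\psi_\rho(T)$. Then $y(t)\sgn y_0\geq\kappa\psi_\rho(t)$ on
$[0,T]$.
\end{lem}
\begin{proof}
Let $y_0>0$; the other case is analogous. The absolutely continuous function
$U=y-N-2\kappa\psi_\rho$ is positive at zero, and it suffices to show that it stays
positive. Suppose that it has a first zero $\tau\leq T$. In a left neighbourhood of
$\tau$ we have $\kappa\psi_\rho\leq y\leq4\kappa\psi_\rho$. There
\eqref{e:kappa} gives
$f(y)\geq a_0(\kappa\phi)/2\geq2\kappa\phi'\geq2\kappa\psi_\rho'$. So $U$ is
positive and non-decreasing just before $\tau$, which is impossible.
\end{proof}

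For a L\'evy process $W$ consider the reversed equation
\begin{equation}\label{e:V}
V(t)=V(0)-\int_0^ta_0(V(s))\,\di s-W(t).
\end{equation}

\begin{lem}\label{l:stat}
1. Equation \eqref{e:V} has a unique solution for each path of $W$, and at most one
stationary law $\pi$. If $W$ has bounded jumps, then $\pi$ exists.

\noindent
2. If $\pi$ exists, then for each $T>0$ there is a c\`adl\`ag process $\xi$, which
is a function of $W$ and of an independent random variable, such that
\begin{equation}\label{e:xi}
\xi(t)=\xi(0)+\int_0^ta_0(\xi(s))\,\di s+W(t),\qquad\Law\xi(t)=\pi,\qquad t\in[0,T].
\end{equation}
\end{lem}
\begin{proof}
1. Existence follows from Carath\'eodory's theorem applied to $V+W$. For two
solutions with the same noise,
$\frac{\di}{\di t}|V-\tilde V|=-|a_0(V)-a_0(\tilde V)|$. This gives uniqueness and
the Feller property. It also shows that the total time during which $|V|\leq R$
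and $|V-\tilde V|\geq\delta$ is finite, for any $R,\delta>0$. If $V$ and $\tilde V$
are both stationary, averaging over time shows that their laws agree on bounded
Lipschitz functions.

If $W$ has bounded jumps, the generator applied to $y^2$ is at most
$-2ya_0(y)+C(1+|y|)$, which tends to $-\infty$ as $|y|\to\infty$. The time averages
of $\Law V(t)$ are then tight, and $\pi$ exists by the Krylov--Bogoliubov theorem.

2. Take $\xi(T)$ with law $\pi$, independent of $W$, and solve \eqref{e:xi}
backwards. The right-continuous version of $s\mapsto\xi(T-s)$ solves \eqref{e:V}
with the noise $W(T)-W((T-s)-)$, which has the law of $W$.
\end{proof}

The process $\xi$ is not adapted. It will not appear in any stochastic integral.

\section{Estimates for the noise and for the stationary law}\label{s:noise}

Let $W$ be a L\'evy process with jump measure $\nu_W$. For $r>0$, it is the sum of
a linear function $\gamma(r)t$, of its jumps of modulus greater than $r$, and of an
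independent martingale with variance $v(r)t$. Here $v(r)$ is the Gaussian variance
plus $\int_{|z|\leq r}z^2\,\nu_W(\di z)$. We use Pruitt's function \cite{Pr}
\[
h(r)=\nu_W(|z|>r)+\frac{v(r)}{r^2}+\frac{|\gamma(r)|}{r}
\]
and two right-continuous functions that compare the noise with the drift:
\[
q(r)=G(r)h(r),\qquad m(r)=\int_{|z|>r}G(|z|)\,\nu_W(\di z).
\]
For $r\leq r'$ we have $\nu_W(r<|z|\leq r')\leq v(r')/r^2$ and
$|\gamma(r)-\gamma(r')|\leq v(r')/r$. Thus
\begin{equation}\label{e:doub}
h(r)\leq12h(r'),\qquad r\leq r'\leq2r .
\end{equation}
We shall also use a consequence of the convergence criterion for infinitely
divisible laws \cite[Theorem 15.14]{Ka}:
\begin{equation}\label{e:ID}
\text{if }W_n(1)\Rightarrow W(1)\text{ and }\nu_W(\{-1,1\})=0,
\text{ then }h_{W_n}(1)\to h_W(1).
\end{equation}

The next lemma plays the role of \cite[Lemma 3.1]{PaP}, with no condition on the
tails of $\nu_W$.

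\begin{lem}\label{l:noise}
There are constants $C(\lambda)$, $\lambda>0$, depending only on $a_0$, with
$C(\lambda)\to0$ as $\lambda\to\infty$, such that for every $W$, every $\rho>0$ and
every predictable $f$ with $|f|\leq1$
\[
\P\Big(\Big|\int_0^tf\,\di W\Big|>\lambda\psi_\rho(t)\text{ for some }t\geq0\Big)
\leq C(\lambda)\big(q(\rho)+m(\rho)\big).
\]
\end{lem}
\begin{proof}
Put $t_0=G(\rho)$. By convexity, $\psi_\rho(t)\geq\rho(1\vee t/t_0)$. We decompose
$W$ at the level $\rho$ and compare each of the three integrals with
$\lambda\psi_\rho/3$.

The linear part contributes at most $|\gamma(\rho)|t\leq q(\rho)\psi_\rho(t)$. It can
exceed the bound only if $3q(\rho)/\lambda>1$.

For the martingale part we apply Doob's inequality on $[0,2^kt_0]$, $k\geq0$, with
the threshold $\lambda2^{k-1}\rho/3$. The bound is exceeded with probability at most
$\sum_{k\geq0}36\cdot2^{-k}q(\rho)/\lambda^2=72q(\rho)/\lambda^2$.

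Finally, let $J(t)$ and $\Sigma(t)$ be the sums of $|\Delta W(s)|$ and of
$G(|\Delta W(s)|)$ over all $s\leq t$ with $|\Delta W(s)|>\rho$. If
$J(t)>\lambda\phi(t)/3$, then subadditivity and \eqref{e:G} give
$\Sigma(t)\geq G(J(t))>c_\lambda t$, where
$c_\lambda=(\lambda/3)\wedge(\lambda/3)^{1/H}$. We may assume $m(\rho)<\infty$. Then
$\Sigma$ is an integrable subordinator, so $\Sigma(t)/t$ is a backward martingale
with mean $m(\rho)$. The maximal inequality yields
\begin{equation}\label{e:J}
\P\big(J(t)>\lambda\phi(t)/3\text{ for some }t>0\big)\leq m(\rho)/c_\lambda .
\end{equation}
We can take $C(\lambda)=3/\lambda+72/\lambda^2+1/c_\lambda$.
\end{proof}

\begin{rem}\label{r:var}
Estimate \eqref{e:J} also holds for $\rho=0$. Applied to $Z^1$, it shows that the
total variation of a negligible $Z$ on $[0,t]$ is a.s.\ $O(\phi(t))$ as $t\to0$. For
power functions $\phi$ this is a classical test, see \cite{BDM}.
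\end{rem}

\begin{cor}\label{c:tail}
If \eqref{e:V} has a stationary law $\pi$, then
$\pi(|y|>\rho)\leq C(\kappa)(q(\rho)+m(\rho))$ for all $\rho>0$.
\end{cor}
\begin{proof}
Lemma \ref{l:bar} applied to \eqref{e:xi} and Lemma \ref{l:noise} give
\[
\pi(|y|>\rho)\leq C(\kappa)(q(\rho)+m(\rho))+\pi(|y|\geq\kappa\phi(T)).
\]
Let $T\to\infty$.
\end{proof}

Denote by $q_\e$, $m_\e$ the functions $q$, $m$ of $W=\e Z^1$, $\e\leq1$. Then
\begin{equation}\label{e:large}
m_\e(r)=0,\qquad q_\e(r)\leq C\e\,G(r)/r,\qquad r\geq\e,
\end{equation}
and $G(r)/r$ decreases to zero. In particular $\pi_\e\Rightarrow\delta_0$ as
$\e\to0$.

\section{Mass of the stationary law near the origin}\label{s:atom}

In this section $W$ is any L\'evy process for which \eqref{e:V} has a stationary law
$\pi$, and the constants do not depend on $W$. We show that $\pi$ puts little mass
near zero if either $m$ or $q$ is large.

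\begin{lem}\label{l:m}
There is $C_1$ such that
$\pi([-\rho/2,\rho/2])\,m(\rho)\leq C_1(1+\sup_{r\geq\rho}q(r))$ for all $\rho>0$.
\end{lem}
\begin{proof}
Let $r\geq\rho$, $c=1/(512c_0H)$ and $s=cG(r)/(1+q(r))$. Then $sh(r)\leq c$ and
\[
s\sup_{|y|\leq3r}|a_0(y)|\leq3c_0cG(r)g(r)\leq r/8 .
\]
Consider the event that on $[0,s]$ the process $W$ has exactly one jump of modulus
greater than $r$, that this modulus is at most $2r$, and that the rest of $W$ stays
in $[-r/8,r/8]$. The last requirement is independent of the first two. Its
probability is at least $1/2$ by Doob's inequality, since $|\gamma(r)|s\leq r/16$ and
$256sv(r)/r^2\leq1/2$. So the event has probability at least
$s\,\nu_W(r<|z|\leq2r)/4$.

On this event a solution of \eqref{e:V} with $|V(0)|\leq r/2$ stays in $[-3r,3r]$ up
to time $s$, and $|V(s)|\geq r/4$. By stationarity,
\[
\pi([-\rho/2,\rho/2])\,G(r)\,\nu_W(r<|z|\leq2r)
\leq\frac4c\,(1+q(r))\,\pi(r/4\leq|y|\leq3r).
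\]
Sum over $r=2^k\rho$, $k\geq0$, and use $G(2r)\leq2G(r)$. Each point belongs to at
most four of the sets on the right.
\end{proof}

\begin{lem}\label{l:q}
For each $\theta>0$ there is $Q\geq1$ such that $\pi([-\rho,\rho])\leq\theta$
whenever $q(\rho)\geq Q$ and $\sup_{r\geq\rho}q(r)\leq12q(\rho)$.
\end{lem}
\begin{proof}
Otherwise there are $W_n$, $\pi_n$, $\rho_n$ with $q_n(\rho_n)\to\infty$,
$\sup_{r\geq\rho_n}q_n(r)\leq12q_n(\rho_n)$ and $\pi_n([-\rho_n,\rho_n])>\theta$.
Rescale space by $\rho_n$ and time by $s_n=1/h_n(\rho_n)$. We get stationary solutions
of $\di\tilde V_n=-f_n(\tilde V_n)\,\di t-\di\tilde W_n$, where
$\tilde W_n(t)=W_n(s_nt)/\rho_n$ and, by \eqref{e:up} and \eqref{e:G},
\[
|f_n(y)|=\frac{s_n|a_0(\rho_ny)|}{\rho_n}\leq\frac{c_0H(1+|y|)}{q_n(\rho_n)}.
\]
The Pruitt function of $\tilde W_n$ is $\tilde h_n(r)=h_n(r\rho_n)/h_n(\rho_n)$. So
$\tilde h_n(1)=1$, and $\tilde h_n(r)\leq12r^{-1/H}$ for $r\geq1$. Decomposing
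$\tilde W_n$ at the level $r$, we find
$\P(\sup_{t\leq1}|\tilde W_n(t)|>r)\leq4\tilde h_n(r)$. Hence these suprema are tight,
and along a subsequence $\Law(-\tilde W_n(1))$ converges to a probability measure
$\eta$. By \eqref{e:ID}, $\eta\neq\delta_0$. We may also assume that
$\Law\tilde V_n(0)$ converges vaguely to a finite measure $\mu$. Then
$\mu([-1,1])\geq\theta$.

By Gronwall's lemma, $\tilde V_n(1)-\tilde V_n(0)+\tilde W_n(1)\to0$ in probability on
$\{|\tilde V_n(0)|\leq R\}$, for each $R$. Let $F$ and $\chi\leq1$ be non-negative
continuous functions with compact support. Passing to the limit in
$\E F(\tilde V_n(0))\geq\E\,\chi(\tilde V_n(0))F(\tilde V_n(1))$ and then letting
$\chi\uparrow1$, we get $\mu\geq\mu*\eta$. The total masses agree, so $\mu=\mu*\eta$.
The Fourier transform of $\mu$ does not vanish near zero. Thus the Fourier transform
of $\eta$ equals $1$ there, and $\eta=\delta_0$. This is a contradiction.
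\end{proof}

We now choose a scale $\rho$ that lies below the typical value of $|\xi(0)|$, but at
which Lemma \ref{l:noise} still controls the noise.

\begin{thm}\label{t:scale}
For each $\theta>0$ there is $B=B(\theta,a_0)$ with the following property. If $q+m$
is unbounded on $(0,\infty)$ and tends to zero at infinity, then there is $\rho>0$
such that
\[
1\leq q(\rho)+m(\rho)\leq B\qquad\text{and}\qquad\pi([-\rho/2,\rho/2])\leq\theta .
\]
In particular $\pi(\{0\})=0$.
\end{thm}
\begin{proof}
Take $Q$ from Lemma \ref{l:q} and put $M=1\vee C_1(1+12Q)/\theta$. The set of $r$ with
$q(r)\geq Q$ or $m(r)\geq M$ is non-empty and bounded. Let $\rho^*$ be its supremum,
and let $\rho\geq\rho^*/2$ be one of its points. By right-continuity, $q\leq Q$ and
$m\leq M$ on $[\rho^*,\infty)$. By \eqref{e:doub}, $q\leq12Q$ on $[\rho,\infty)$ and
$m(\rho)\leq m(\rho^*)+G(\rho^*)h(\rho)\leq M+12Q$. This gives the first claim with
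$B=M+24Q$. The second follows from Lemma \ref{l:q} if $q(\rho)\geq Q$, and from Lemma
\ref{l:m} if $m(\rho)\geq M$.
\end{proof}

\section{Separation of $X^\e$ from the stationary solution. Proof of the main result}
\label{s:main}

For a c\`adl\`ag function $\xi$ on $[0,1]$ and $K\geq1$ put
\[
\Lambda_K(\xi)=\int_0^1\bI\big(\kappa\phi(t)\leq|\xi(t)|\leq(K+1)\phi(t)\big)
\frac{\phi'(t)}{\phi(t)}\,\di t .
\]
If $\Law\xi(t)=\pi$ for all $t$, then Fubini's theorem gives a bound that does not
depend on $\pi$:
\begin{equation}\label{e:occ}
\E\Lambda_K(\xi)\leq\int\pi(\di y)\int_0^\infty
\bI\big(\kappa r\leq|y|\leq(K+1)r\big)\frac{\di r}{r}\leq\ln\frac{K+1}{\kappa}.
\end{equation}
The next lemma is deterministic.

\begin{lem}\label{l:sep}
Let $\rho,L>0$, $T\leq1$, $\psi=\psi_\rho$ and $\eta=\kappa\ex^{-L}/4$. Let c\`adl\`ag
functions $\xi,X,W,e$ satisfy on $[0,T]$
\[
\xi(t)=\xi(0)+\int_0^ta_0(\xi(s))\,\di s+W(t),\qquad
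X(t)=\int_0^ta_0(X(s))\,\di s+W(t)+e(t).
\]
Assume that $|\xi(0)|\geq\rho/2$, $\Lambda_K(\xi)\leq L$, and that $|X|\leq K\psi$ and
$|e|\leq\eta\psi$ on $[0,T]$. Then, with $\sigma=-\sgn\xi(0)$, we have
$\sigma(X-\xi)\geq2\eta\psi$ on $[0,T]$.
\end{lem}
\begin{proof}
The function $D=\sigma(X-e-\xi)$ is absolutely continuous, $D(0)=|\xi(0)|$, and
$D'=\sigma(a_0(X)-a_0(\xi))$. Put $u=D/\psi$, so that $u(0)>\kappa$. Consider an
interval $[0,t_1]\subseteq[0,T]$ on which $u\geq2\eta$. On it
\begin{equation}\label{e:gap}
D/2\leq\sigma(X-\xi)\leq3D/2 .
\end{equation}
Hence $D'\geq0$ and $(\ln u)'\geq-\psi'/\psi$. In particular $u$ does not decrease
while $\psi=\rho$.

Consider a time at which $\psi=\phi$ and $u\leq\kappa$. Then
$|X-\xi|\leq2\kappa\phi$, and so $|\xi|\leq(K+1)\phi$. If in addition
$|\xi|<\kappa\phi$, then $|X|\leq3\kappa\phi$. In this case \eqref{e:kappa} and
\eqref{e:gap} give $D'\geq2D\phi'/\phi$, so that $u'\geq0$. Therefore, almost
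everywhere on $[0,t_1]\cap\{u\leq\kappa\}$,
\[
(\ln u)'\geq-\bI\big(\kappa\phi\leq|\xi|\leq(K+1)\phi\big)\,\phi'/\phi .
\]
If $u(t)<\kappa$, we integrate this from the last time before $t$ at which
$u=\kappa$. We conclude that $u\geq\kappa\ex^{-L}=4\eta$ on $[0,t_1]$. By continuity
$u$ never reaches $2\eta$. So we may take $t_1=T$, and \eqref{e:gap} gives the claim.
\end{proof}

\noindent\textit{Proof of Theorem \ref{t:main}, part 1.}
Put $W=\e Z^1$. Let $\xi^\e$ be the process \eqref{e:xi} on $[0,1]$, and let
$\sigma_\e=-\sgn\xi^\e(0)$.

\emph{Step 1: the scale.} Suppose that $q_\e+m_\e$ is bounded. Since
$G(\e x)\geq\e G(x)$, we get $\int_{|z|\leq1}G(|z|)\,\nu(\di z)<\infty$. So
\eqref{e:test} holds and the jumps of $Z$ are summable. Moreover
$rh(r)\leq Cr/G(r)\leq Cg(r)\to0$ as $r\to0$, so $Z$ has no Gaussian part and no drift.
Thus $Z$ is negligible, contrary to our assumption.

By \eqref{e:large}, Theorem \ref{t:scale} therefore applies. We get
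$\pi_\e(\{0\})=0$ and $\P(\sigma_\e=\pm)=p_\pm(\e)$. Fix $\theta\in(0,1)$, and let $B$
and $\rho=\rho_\e$ be given by that theorem. The constant $B$ does not depend on $\e$.
Since $q_\e(\rho)+m_\e(\rho)\geq1$, \eqref{e:large} shows that $\rho_\e\to0$. Write
$\psi=\psi_\rho$.

\emph{Step 2: the constants.} Choose $\lambda$ with $C(\lambda)B\leq\theta$, and then
$K\geq1$ with
\[
K>2c_0HK^{\beta_2}+\lambda\|b\|_\infty .
\]
Put $L=\theta^{-1}\ln((K+1)/\kappa)$, $\eta=\kappa\ex^{-L}/4$ and
$\delta=\eta/(K+\lambda)<1$. Choose $r_0>0$ such that $|a-a_0|\leq\delta|a_0|$ and
$|b-1|\leq\delta$ on $[-r_0,r_0]$. Finally choose $T\in(0,1]$ with $K\phi(T)\leq r_0$
and $T\bar\nu(1)\leq\theta$. None of these constants depends on $\e$. Let $\e$ be so
small that $\rho\leq\phi(T)$.

By Theorem \ref{t:scale}, \eqref{e:occ} and Lemma \ref{l:noise}, each of the
following five conditions fails with probability at most $\theta$:
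\begin{gather*}
Z=Z^1\text{ on }[0,T],\qquad|\xi^\e(0)|>\rho/2,\qquad\Lambda_K(\xi^\e)\leq L,\\
\Big|\int_0^tb(X^\e(s-))\,\di W(s)\Big|\leq\lambda\|b\|_\infty\psi(t),\quad t\leq T,\\
\Big|\int_0^t\big(b(X^\e(s-))-1\big)\bI(|X^\e(s-)|\leq r_0)\,\di W(s)\Big|
\leq\delta\lambda\psi(t),\quad t\leq T.
\end{gather*}

\emph{Step 3: separation.} Assume that all five conditions hold, and let
$\tau=\inf\{t\colon|X^\e(t)|>K\psi(t)\}$. Since $t\leq G(\psi(t))$, \eqref{e:up} and
\eqref{e:G} give for $t\leq\tau$
\[
\int_0^t|a_0(X^\e(s))|\,\di s\leq tc_0K^{\beta_2}g(\psi(t))\leq c_0HK^{\beta_2}\psi(t).
\]
If $\tau\leq T$, then
$K\psi(\tau)\leq|X^\e(\tau)|\leq(2c_0HK^{\beta_2}+\lambda\|b\|_\infty)\psi(\tau)$,
which contradicts the choice of $K$. Thus $|X^\e|\leq K\psi\leq r_0$ on $[0,T]$. It
follows that
\[
e(t)=\int_0^t(a-a_0)(X^\e(s))\,\di s+\int_0^t\big(b(X^\e(s-))-1\big)\,\di W(s)
\]
satisfies $|e|\leq\delta(K+\lambda)\psi=\eta\psi$ on $[0,T]$. Lemma \ref{l:sep} gives
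$\sigma_\e(X^\e-\xi^\e)\geq2\eta\phi$ on $[0,T]$. Since
$\Law\xi^\e(t)=\pi_\e\Rightarrow\delta_0$, we obtain
\[
\liminf_{\e\to0}\P\big(\sigma_\e X^\e(t)\geq\eta\phi(t)\big)\geq1-5\theta,
\qquad t\in(0,T].
\]

\emph{Step 4: the limit.} Let $(\sigma,X)$ be a limit point in law of
$(\sigma_\e,X^\e)$. By Lemma \ref{l:tight}, $X$ solves the ODE. So the events
$\{\sigma X(t)>0\}$ decrease to $\{X=x^\sigma\}$ as $t\downarrow0$, and
$\P(X=x^\sigma)\geq1-5\theta$. As $\theta$ is arbitrary, $X=x^\sigma$ a.s. Since
$x^\pm$ are continuous, \eqref{e:path} follows.\hfill$\Box$

\medskip
\noindent\textit{Proof of Theorem \ref{t:main}, part 2.}
The construction follows the idea of the non-uniqueness example in \cite{TTW}. Fix
$T>0$ such that $a/a_0\geq1/2$ for $0<|x|\leq4\kappa\phi(T)$. Let $J(t)$ be the total
variation of $Z$ on $[0,t]$. By Remark \ref{r:var},
\[
\omega_\e:=\P\big(\e\|b\|_\infty J(t)\leq\kappa\phi(t),\ t\leq T\big)\to1,\qquad\e\to0 .
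\]
By Lemma \ref{l:bar} with $\rho=0$, a solution started at $1/n$ stays above
$\kappa\phi$ on $[0,T)$ with probability at least $\omega_\e$. This property defines a
closed subset of the Skorokhod space. Letting $n\to\infty$ along a subsequence, we get
a weak solution started at zero with the same bound. By Lemma \ref{l:tight}, these
solutions converge to $x^+$ as $\e\to0$. In the same way we get solutions converging
to $x^-$, and mixtures give every $p\in[0,1]$.

If $\nu(\bR)<\infty$, there are solutions that stay at zero until the first jump of
$Z$. Their limit points are not concentrated on $\{x^-,x^+\}$.

Let $\nu(\bR)=\infty$ and let $X^\e$ be any weak solutions. Fix $r$ with
$\bar\nu(r)>0$ and put $\tau=\inf\{t\colon|X^\e(t)|>\e r/4\}$. For small $\e$ we have
$b\geq1/2$ on $[-\e r/4,\e r/4]$. Then $\tau$ does not exceed the time of the first
jump of $Z$ of modulus greater than $r$, and $X^\e(\tau)\neq0$. By the strong Markov
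property of $Z$ and Lemma \ref{l:bar}, $|X^\e(\tau+s)|\geq\kappa\phi(s)$ for all
$s\leq T$ with probability at least $\omega_\e$. Hence
\[
\liminf_{\e\to0}\P\big(|X^\e(t)|\geq\kappa\phi(t/2)\big)\geq1-\ex^{-t\bar\nu(r)/2},
\qquad t\in(0,T].
\]
Letting $r\to0$, we see that any limit point satisfies $X(t)\neq0$ a.s.\ for each
$t\in(0,T]$. It is therefore concentrated on $\{x^-,x^+\}$.\hfill$\Box$

\section{Evaluation of the selection probabilities}\label{s:p}

Under \eqref{e:RV}, the functions $g$ and $G$ are regularly varying at zero, and
$G(x)\sim x/((1-\beta)g(x))$. We use Karamata's theorem, the uniform convergence
theorem and Potter's bounds, see \cite[Section 1.5]{BGT}.

\medskip
\noindent\textit{Proof of Theorem \ref{t:p}, part 1.}
We rescale as in \cite{PaP}, but apply the scaling to $\pi_\e$. We may take $c$
continuous and strictly increasing. Since $\alpha>1-\beta$, we have $\phi(t)/c(t)\to0$
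as $t\to0$. So $Z$ is effective by Remark \ref{r:var}, and for small $\e$ there are
$t_\e\to0$ such that
\[
\rho_\e:=\e c(t_\e)=\phi\Big(\frac{t_\e}{A_+(1-\beta)}\Big).
\]
The image $\tilde\pi_\e$ of $\pi_\e$ under $y\mapsto y/\rho_\e$ is stationary for
$\di V=-f_\e(V)\,\di t-\di W_\e$, where
\[
f_\e(y)=\frac{t_\e a_0(\rho_\e y)}{\rho_\e}\to\bar a(y),\qquad
W_\e=\frac{Z^1(t_\e\,\cdot)}{c(t_\e)}\Rightarrow S .
\]
The first convergence is locally uniform, and $|f_\e(y)|\leq C(1+|y|)$.

Let $h$ be the Pruitt function of $Z^1$. By \eqref{e:ID}, $th(c(t))\to h_S(1)>0$. So
$h$ is regularly varying at zero with index $-\alpha$. Since $q_\e(r)=G(r)h(r/\e)$, the
values $q_\e(\rho_\e)$ are bounded. With $\delta=(\alpha+\beta-1)/2$, Potter's bounds
give $q_\e(R\rho_\e)\leq CR^{-\delta}$ for $1\leq R\leq\e/\rho_\e$. Furthermore,
$m_\e(r)\leq2\sum q_\e(2^kr)$, where the sum is over $k\geq0$ with $2^kr\leq\e$.
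Corollary \ref{c:tail} now yields
$\limsup_{\e\to0}\tilde\pi_\e(|y|>R)\leq CR^{-\delta}$.

Let $\bar\pi$ be a weak limit point of $\tilde\pi_\e$. By Skorokhod's representation
we may assume that the initial values and the noises converge a.s. The functions
$V+W_\e$ are then locally uniformly Lipschitz. By the Arzel\`a--Ascoli theorem and
pathwise uniqueness (Lemma \ref{l:stat}), the solutions converge to the solution of
$\di V=-\bar a(V)\,\di t-\di S$. Thus $\bar\pi$ is the unique stationary law of this
equation, and $\tilde\pi_\e\Rightarrow\bar\pi$.

For the pair $(\bar a,S)$ the function $q+m$ is a positive multiple of
$r^{1-\beta-\alpha}$. So $\bar\pi(\{0\})=0$ by Theorem \ref{t:scale}. Hence
$p_\pm(\e)\to\bar p_\pm$, and Theorem \ref{t:main} completes the proof.\hfill$\Box$

\medskip
\noindent\textit{Proof of Theorem \ref{t:p}, part 2.}
Put $k=k_++k_-$ and $K(x)=\int_x^1k(y)\,\di y$. As \eqref{e:test} fails,
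$K(0+)=\infty$. By dominated convergence, for each $r>0$
\begin{equation}\label{e:K}
K(r\e)\leq C\int_0^1\frac{\bar\nu(r\vee(x/\e))}{g(x)}\,\di x\to0,\qquad\e\to0 .
\end{equation}
Fix $M>0$ and choose $\rho=\rho_\e$ with $K(\rho)=M$. Then $\rho/\e\to0$. Let
$n_\pm(x)\leq\bar\nu_\pm(x/\e)$ be the tails of the jump measure of $\e Z^1$, and put
$n=n_++n_-$ and $I(w)=\int_0^wn(x)\,\di x$. The function $I$ is concave, and
$wn(w)\leq I(w)\leq C\e$.

\emph{Step 1.} We claim that
\begin{equation}\label{e:I}
\sup_{w\geq\rho}I(w)/g(w)\to0,\qquad\e\to0 .
\end{equation}
Otherwise $I(w)\geq c\,g(w)$ for some $w=w_\e\geq\rho$ along a sequence $\e\to0$. Then
$g(w)\leq C\e$, so $w\to0$ and $w/\e\leq Cw/g(w)\to0$. Karamata's theorem gives
$w\bar\nu(w/\e)\geq c'g(w)$. The indices of $\bar\nu$ and $1/g$ add up to $-1$. So, for
each $R>1$ and small $\e$, uniform convergence gives
$M\geq\int_w^{Rw}k(x)\,\di x\geq c''\ln R$, with $c''>0$ independent of $R$. This is
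impossible.

\emph{Step 2.} Integrate the generator of \eqref{e:V} against $\pi_\e$, using test
functions with derivative in $C_c^1((0,\infty))$. By Fubini's theorem, $\pi_\e$ has a
density on $(0,\infty)$, which satisfies the level crossing identity
\begin{gather*}
g(x)\pi_\e(x)=\int j(x,y)\,\pi_\e(\di y),\\
j(x,y)=n_-(x-y)\bI(y<x)-n_+(y-x)\bI(y>x).
\end{gather*}
For $y\in\bR$ and $w=|y|\vee\rho$ we have
\begin{equation}\label{e:j}
\int_\rho^\infty\big|j(x,y)-n_-(x)\bI(|y|\leq x)\big|\frac{\di x}{g(x)}
\leq C\frac{I(w)}{g(w)} .
\end{equation}
Indeed, for $x>2w$ the difference is $n_-(x-y)-n_-(x)$. Since $n_-$ is monotone, this
range contributes at most $wn(w)/g(w)$. The range $w/2\leq x\leq2w$ contributes at most
$3I(3w)/g(w/2)$. The range $\rho\leq x<w/2$ is empty unless $w=|y|$, and then it
contributes at most $n(w/2)G(w/2)$. Each of these terms is at most $CI(w)/g(w)$. The
same argument applies on the negative half-line.

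Replacing $n_\pm(x)/|a_0(\mp x)|$ by $k_\pm(x)$ causes an error $o(1)$ in
$L^1(\rho,1)$. On $(\rho,\e)$ it is at most $o(1)M+C\bar\nu(1)G(\e)$, and on $(\e,1)$
it is at most $K(\e)$. With $F(x)=\pi_\e([-x,x])$, \eqref{e:I} and \eqref{e:j} thus give
\begin{equation}\label{e:dens}
\pi_\e(\mp x)=k_\pm(x)F(x)+r_\pm(x),\qquad\int_\rho^1|r_\pm(x)|\,\di x\to0 .
\end{equation}

\emph{Step 3.} Adding the two identities we get $F'=kF+r_++r_-$. Hence
\[
F(x)=\ex^{-K(x)}F(1)-\int_x^1\ex^{K(y)-K(x)}\big(r_+(y)+r_-(y)\big)\,\di y .
\]
Since $F(1)\to1$ and $K$ is non-increasing, $F-\ex^{-K}\to0$ uniformly on $[\rho,1]$.
We insert this into \eqref{e:dens} and integrate over $(\rho,1)$. The remaining parts
of the two sides of \eqref{e:crit} are bounded by $F(\rho)+1-F(1)=\ex^{-M}+o(1)$ and by
$\int_0^\rho k\,\ex^{-K}\di x=\ex^{-M}$. As $M$ is arbitrary, \eqref{e:crit} follows.

By \eqref{e:K}, $x/\e$ tends to zero in probability under the law
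$k(x)\ex^{-K(x)}\di x$ on $(0,1)$. If the ratios $\bar\nu_\pm/\bar\nu$ converge, then
as $x/\e\to0$
\[
\frac{k_+(x)}{k(x)}\to\frac{C_+/A_-}{C_+/A_-+C_-/A_+}=\frac{A_+C_+}{A_+C_++A_-C_-}.
\]
The last claim now follows from Theorem \ref{t:main}.\hfill$\Box$

\section{A drift for which the selection is not robust}\label{s:ex}

\begin{thm}
There are an odd continuous increasing drift $a$ of sublinear growth, which satisfies
\eqref{e:low} and $|a(x)|\geq c|x|^{9/10}$ near zero, an effective L\'evy process $Z$,
and a sequence $\e_n\to0$ with the following property. For
$b(x)=1+i\,(|x|\wedge1)^{1/4}$, $i\in\{0,1\}$, and any weak solutions of \eqref{e:X},
\[
\Law X^{\e_n}\Rightarrow(1-p_i)\delta_{x^-}+p_i\delta_{x^+},
\qquad p_0=\tfrac18,\quad p_1=\tfrac14 .
\]
\end{thm}
\begin{proof}
Let $x_n=2^{-4^n}$ and $\e_n=x_n^{1/4}=x_{n-1}$. Put $u_n=2x_n+\frac13x_n^{5/4}$ and
$u_n'=2x_n+\frac23x_n^{5/4}$. Let $s$ be the continuous non-decreasing function that
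equals $x_n^{7/8}$ on $[u_{n+1}',u_n]$, $n\geq1$, is linear between these intervals,
and is constant on $[u_1,\infty)$. Set $a(x)=|x|^{1/100}s(|x|)\sgn x$. Since
$s(x)\geq(x/3)^{7/8}$ near zero, $a$ has the stated properties. Let $Z$ be the sum of
its jumps, with
\[
\nu=\sum_{n\geq1}x_n^{-1/2}(\delta_{z_n}+\delta_{-5z_n}),\qquad z_n=x_n^{3/4}.
\]
Here $\int|z|\,\nu(\di z)<\infty$. The integral \eqref{e:test} over $(0,x_n)$ is at
least $x_n^{-3/8}$, so $Z$ is effective.

Call the jumps of $\e_nZ$ of sizes $x_n$ and $-5x_n$ principal. Their signs are
independent and symmetric, and the first three occur within a time $O(x_n^{1/2})$. All
bounds here hold in probability. During this time no larger jump occurs, with
probability tending to one, and the smaller jumps have total size $O(x_n^{7/4})$. As
long as $|X^{\e_n}|\leq u_n$, the drift contributes $O(x_n^{11/8})$. Both contributions
are $o(x_n^{5/4})$. At the first principal jump $b=1+O(x_n^{11/32})=1+o(x_n^{1/4})$.
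So if the first two principal jumps are positive, they lead to the point
\[
2x_n+i\,x_n^{5/4}+o(x_n^{5/4}).
\]
For $i=1$ it lies above $u_n'$. For $i=0$ it lies below $u_n$, and a third positive jump
is needed to pass $u_n'$. A negative principal jump before this passage leads below
$-u_n'$. Let $\tau$ be the exit time from $[-u_n,u_n]$. We have shown that $\tau\to0$,
that $|X^{\e_n}(\tau)|>u_n'$ with probability tending to one, and that
$\P(X^{\e_n}(\tau)>0)\to p_i$.

For $|x|\geq u_n'$ we have $|a(x)|\geq v_n:=x_n^{1/100+7/32}$, and $v_n/\e_n\to\infty$.
Let $N(t)$ be the increment of the noise term over $(\tau,\tau+t]$. The total variation
$J$ of $Z$ satisfies $\sup_tJ(t)/t<\infty$ a.s. Hence, with probability tending to one,
$|N(t)|\leq v_nt/2$ for all $t$. On this event $X^{\e_n}$ never returns to
$[-u_n',u_n']$ and keeps its sign. Moreover $U(t)=|X^{\e_n}(\tau+t)-N(t)|$ satisfies
$U(t)\geq v_nt$, $|X^{\e_n}(\tau+t)|\geq U(t)/2$ and $U'\geq a(U/2)$. Thus
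$|X^{\e_n}(\tau+t)|\geq c't^{10}$ for small $t$, uniformly in $n$. The claim follows
from Lemma \ref{l:tight}, whose proof does not use \eqref{e:up}.
\end{proof}

\end{document}
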